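\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\id{{\rm id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\subjclass[2020]{14F08, 14D06}
\keywords{Derived invariants, irrational pencils, Fourier--Mukai kernels}

\title[Derived invariance of irrational pencils]{An elementary proof of the derived invariance of irrational pencils}
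\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lombardi's theorem that derived equivalent smooth projective complex varieties have the same fibrations onto curves of genus at least two. Besides the existence of a Fourier--Mukai kernel it uses only textbook facts, chiefly that the Ext-algebra of a point is an exterior algebra. It needs no Rouquier isomorphism, generic vanishing, Hochschild homology or Hodge theory. A separate final section recovers the known extension to bases of higher dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety and let $\rd(X)$ be its bounded derived category of coherent sheaves. This category does not determine $X$, even birationally, but it retains a good deal of its geometry. A theorem of Lombardi says that it retains the fibrations of $X$ over curves of general type. The purpose of this paper is to prove that theorem by elementary means.

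An \emph{irrational pencil of genus $g$} on $X$ is a morphism $f\colon X\to C$ with non-empty connected fibers, where $C$ is a smooth projective curve of genus $g\geq 1$. We identify $f$ with $\gamma\circ f$ for every isomorphism $\gamma\colon C\to C'$, and write $F_X^g$ for the resulting set of classes.

\begin{theorem}[{\cite[Theorem 1]{Lom22}}]\label{mainthm}
Let $\Phi\colon\rd(X)\to\rd(Y)$ be an equivalence, where $X$ and $Y$ are smooth projective complex varieties. For every $g\geq 2$, it induces a bijection $\mu_g\colon F_X^g\to F_Y^g$ which sends the class of a pencil $X\to C$ to the class of a pencil $Y\to C$ over the same curve.
\end{theorem}

The proof in \cite{Lom22} encodes a pencil $f$ by the abelian variety $f^*\Pic^0(C)$. By results of Green--Lazarsfeld \cite{GL91} and Beauville \cite{Bea92}, these are the positive-dimensional components through the origin of a non-vanishing locus of $\omega_X$. Lombardi and Popa \cite{LP15} had shown that such components are preserved by Rouquier's isomorphism $\Aut^0(X)\times\Pic^0(X)\simeq\Aut^0(Y)\times\Pic^0(Y)$. This builds on twisted Hochschild homology and on the structure of actions of non-affine groups (\emph{cf}. \cite{Rou11,PS11,Lom14}). The two base curves are finally compared through the support of the kernel of $\Phi$. Caucci and Lombardi \cite{CL25}, using \cite{CLP23}, later gave a proof which covers all irregular fibrations with base of general type. It too goes through Rouquier's isomorphism, and has to show that this isomorphism carries $f^*\Pic^0(C)$ into $\Pic^0(Y)$.

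Our proof does not involve Picard varieties. Let $P\in\rd(X)$ be the image of a skyscraper sheaf under an equivalence, and consider the natural map
$$H^1(C,\sO_C)\longrightarrow\Ext^1(P,P).$$
Its rank is at most one, because products vanish in the source while $\Ext^*(P,P)$ is an exterior algebra. If the support of $P$ dominates $C$, then the map is injective, by taking traces. So for $g\geq2$ the object $P$ is supported on a fiber of $f$. This attaches a point of $C$ to each point of $Y$, and the resulting map $Y\to C$ is the required pencil. In particular, there is no second base curve to compare with $C$.

The ingredients have precedents. The vanishing of products of classes coming from a curve is the easy direction of the Castelnuovo--de Franchis theorem (\emph{cf}. \cite{Cat91}). The algebra map $H^*(X,\sO_X)\to\Ext^*(P,P)$, split by the trace when $P$ has non-zero rank, is central to Abuaf's work \cite{Abu17}. De Jong and Olsson \cite{dJO22} study point objects on abelian varieties by pulling them back to smooth varieties lying over their supports. The construction of a morphism from the support of the kernel (Lemma \ref{descent}) is Kawamata's technique \cite{Kaw02}, and a form of it concludes the proof in \cite{Lom22}. What we believe to be new is Proposition \ref{curves}, together with the observation that it replaces the rest of that proof.

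For completeness we also treat the bases of higher dimension considered in \cite{Lom22}. A normal projective variety $V$ is \emph{$\chi$-positive} if it has a resolution $\rho\colon\widetilde V\to V$ such that $\chi(\omega_{\widetilde V})>0$ and the Albanese map of $\widetilde V$ equals $b\circ\rho$ for a finite morphism $b\colon V\to\Alb(\widetilde V)$. For $0<k<\dim X$, let $F_X^{k,q}$ be the set of fibrations of $X$ onto $\chi$-positive varieties $V$ with $\dim V=k$ and $h^1(\sO_{\widetilde V})=q$, taken up to isomorphisms of the base.

\begin{theorem}\label{higher}
In the setting of Theorem \ref{mainthm}, the equivalence $\Phi$ induces base-preserving bijections $F_X^{k,q}\to F_Y^{k,q}$ for all $0<k<\dim X=\dim Y$ and all $q$.
\end{theorem}

This contains \cite[Theorems 2 and 3]{Lom22}, which were conditional on the derived invariance of Hodge numbers $h^{0,p}$ (for $p=2$ see now \cite{Abu26}). Theorem \ref{higher} is not new, as it follows from \cite{CL25}, and our proof of it does use Rouquier's isomorphism. That proof is confined to \S\ref{secfurther}, on which Theorem \ref{mainthm} does not depend.

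\section{Background material}\label{secbackground}

\subsection{Notation}
Varieties are irreducible and defined over $\rc$, points are closed, and equivalences are exact and $\rc$-linear. A \emph{fibration} is a morphism with non-empty connected fibers. Functors applied to complexes are derived. The support of a complex $P\in\rd(X)$ is the union of the supports of its cohomology sheaves, or equivalently the set of points where its derived fiber is non-zero. Hence $\Supp(\nu^*P)=\nu^{-1}(\Supp P)$ for any morphism $\nu$ of smooth varieties.

\subsection{The kernel and its support}\label{seckernel}
We fix an equivalence $\Phi\colon\rd(X)\to\rd(Y)$, and let $p_1,p_2$ be the two projections of $X\times Y$. By Orlov's theorem \cite[Theorem 2.2]{Orl97}, we have $\Phi\simeq p_{2*}(p_1^*(-)\otimes\sE)$ for an object $\sE\in\rd(X\times Y)$, unique up to isomorphism. The same kernel defines an equivalence $p_{1*}(p_2^*(-)\otimes\sE)\colon\rd(Y)\to\rd(X)$ \cite[Remark 7.7]{Huy06}. Thus \emph{the roles of $X$ and $Y$ may be exchanged in all that follows}.

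The latter equivalence sends the skyscraper sheaf $\sO_y$ to $\sE_y=\sE|_{X\times\{y\}}$. By the Koszul resolution of $\sO_y$, there are isomorphisms of graded algebras
\begin{equation}\label{exterior}
\Ext_X^*(\sE_y,\sE_y)\;\simeq\;\Ext_Y^*(\sO_y,\sO_y)\;\simeq\;{\textstyle\bigwedge^*}\,T_yY.
\end{equation}
We set
$$Z=\Supp(\sE)\subset X\times Y,\qquad Z_y=\{\,x\in X\mid(x,y)\in Z\,\}=\Supp(\sE_y).$$
Since $\Hom(\sE_y,\sE_y)=\rc$, the object $\sE_y$ is non-zero and indecomposable, so that $Z_y$ is non-empty and connected \cite[Lemma 3.9]{Huy06}. By symmetry, the fibers of $Z\to X$ are non-empty and connected as well.

\section{Supports and fibrations}\label{secsupports}

\subsection{Morphisms to curves}
The following is the main step.

\begin{prop}\label{curves}
Any morphism $f\colon X\to C$ to a smooth projective curve of genus $g\geq2$ is constant on each $Z_y$.
\end{prop}

\begin{proof}
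The exact functor $f^*(-)\otimes\sE_y$ induces a homomorphism of graded algebras
$$\theta\colon H^*(C,\sO_C)=\Ext^*_C(\sO_C,\sO_C)\longrightarrow\Ext^*_X(\sE_y,\sE_y),\qquad\eta\mapsto f^*\eta\otimes\id.$$
As $H^2(C,\sO_C)=0$, we have $\theta(\eta)\,\theta(\eta')=0$ for all $\eta,\eta'\in H^1(C,\sO_C)$. Two vectors with zero exterior product are linearly dependent, so by \eqref{exterior} the restriction of $\theta$ to $H^1(C,\sO_C)$ has rank at most one. Since $g\geq2$, there is a class $0\neq\eta\in H^1(C,\sO_C)$ with $\theta(\eta)=0$.

Suppose that $f$ is not constant on $Z_y$. Being connected and projective, $Z_y$ then maps onto $C$, and so contains an irreducible curve dominating $C$. Let $\nu\colon B\to X$ be the normalization of this curve. The morphism $\pi=f\circ\nu\colon B\to C$ is finite, and $\nu^*\sE_y$ has support $B$. Every object of $\rd(B)$ is a direct sum of shifts of vector bundles and of torsion sheaves (\emph{cf}. \cite[Corollary 3.15]{Huy06}). Hence a shift of a vector bundle $\sF$ of rank $r>0$ is a direct summand of $\nu^*\sE_y$. Pulling back the equation $\theta(\eta)=0$ and passing to this summand, we get
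$$\pi^*\eta\otimes\id_{\sF}=0\qquad\text{in}\qquad\Ext^1_B(\sF,\sF)=H^1\big(C,\pi_*\mathcal{E}nd(\sF)\big).$$
This class is the image of $\eta$ under the map induced by the inclusion of scalars $\sO_C\to\pi_*\mathcal{E}nd(\sF)$. That inclusion splits, because its composition with the traces $\pi_*\mathcal{E}nd(\sF)\to\pi_*\sO_B\to\sO_C$ is multiplication by $r\deg\pi\neq0$. Therefore $\eta=0$, a contradiction.
\end{proof}

\subsection{Passing from $X$ to $Y$}
Let $V$ be a projective variety. We say that morphisms $f\colon X\to V$ and $h\colon Y\to V$ \emph{correspond} if
$$f(x)=h(y)\qquad\text{for all }(x,y)\in Z.$$

\begin{lemma}\label{descent}
If $f\colon X\to V$ is constant on each $Z_y$, then exactly one morphism $h\colon Y\to V$ corresponds to $f$. If in addition $f$ is a fibration, then so is $h$.
\end{lemma}

\begin{proof}
As $Z_y\neq\emptyset$, we have to define $h(y)$ as the unique point of $f(Z_y)$. The graph of this map is the closed set $\Gamma=(f\times\id_Y)(Z)\subset V\times Y$, to which we give the reduced structure. The projection $\Gamma\to Y$ is proper and bijective. Hence $\Gamma$ is irreducible and, the characteristic being zero, the projection is finite and birational. Since $Y$ is normal it is an isomorphism, so $h$ is a morphism.

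For $v\in V$ we have $h^{-1}(v)=p_2\big(Z\cap p_1^{-1}(f^{-1}(v))\big)$. The map $Z\to X$ is proper with non-empty connected fibers. So if $f^{-1}(v)$ is non-empty and connected, then so is its preimage in $Z$, and hence so is $h^{-1}(v)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $C$ be a smooth projective curve of genus $g\geq2$. By Proposition \ref{curves} and Lemma \ref{descent}, every fibration $f\colon X\to C$ corresponds to a unique fibration $h\colon Y\to C$. By symmetry, every fibration $Y\to C$ corresponds to a unique fibration $X\to C$. Thus $f\mapsto h$ is a bijection between the fibrations of $X$ and of $Y$ onto $C$. If $\gamma\colon C\to C'$ is an isomorphism, then $f$ and $h$ correspond if and only if $\gamma\circ f$ and $\gamma\circ h$ do. Hence these bijections and their inverses pass to classes, and $\mu_g([f])=[h]$ is the required bijection $F_X^g\to F_Y^g$.
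\end{proof}

\begin{rmk}
The same argument gives a bijection $\Mor(X,C)\simeq\Mor(Y,C)$ between the sets of all morphisms, natural in the curve $C$ of genus at least two. Proposition \ref{curves} fails in genus one: for the Poincar\'e bundle of an elliptic curve $X$ we have $Z_y=X$.
\end{rmk}

\begin{rmk}
Our $\mu_g$ is the bijection of \cite{Lom22}. Indeed, if that bijection matches $f\colon X\to C$ with $h\colon Y\to D$, then it is shown there that $(f\times h)(Z)$ is the graph of an isomorphism $\gamma\colon C\to D$. This says that $\gamma\circ f$ and $h$ correspond.
\end{rmk}

\section{Further results}\label{secfurther}

Lemma \ref{descent} allows any projective target, so Theorem \ref{higher} only requires a substitute for Proposition \ref{curves}. The argument below is a variant of those in \cite{PS11,Lom14,CL25}.

We use Rouquier's theorem in the following form (\cite[Th\'eor\`eme 4.18]{Rou11}, \cite[Lemma 3.1]{PS11}). There is an isomorphism of algebraic groups $F\colon\Aut^0(X)\times\Pic^0(X)\to\Aut^0(Y)\times\Pic^0(Y)$ such that
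\begin{equation}\label{rouquier}
F(\id_X,L)=(\psi,M)\quad\Longrightarrow\quad p_1^*L\otimes\sE\;\simeq\;p_2^*M\otimes(\id_X\times\psi)_*\sE.
\end{equation}
We also use Hodge symmetry with unitary coefficients: if $W$ is smooth and projective and $L\in\Pic^0(W)$, then $h^i(W,L)=h^0(W,\Omega^i_W\otimes L^{-1})$.

\begin{prop}\label{chipositive}
Any fibration $f\colon X\to V$ onto a $\chi$-positive variety is constant on each $Z_y$.
\end{prop}

\begin{proof}
Let $\rho\colon\widetilde V\to V$ and $b\colon V\to A=\Alb(\widetilde V)$ be as in the Introduction. Put $a=b\circ f$ and $\widehat A=\Pic^0(A)$. For $\alpha\in\widehat A$, let $\psi_\alpha$ be the first component of $F(\id_X,a^*\alpha)$. Then $\alpha\cdot y=\psi_\alpha^{-1}(y)$ is an algebraic action of $\widehat A$ on $Y$, and restricting \eqref{rouquier} to $X\times\{y\}$ gives
\begin{equation}\label{action}
a^*\alpha\otimes\sE_y\;\simeq\;\sE_{\alpha\cdot y}.
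\end{equation}

\emph{Step 1. For each $\alpha$ there is an $i$ with $H^i(X,a^*\alpha)\neq0$.}
By Riemann--Roch and Serre duality, $\chi(\rho^*b^*\alpha)=\pm\chi(\omega_{\widetilde V})\neq0$. By Hodge symmetry, for some $i$ there is a non-zero holomorphic $i$-form on $\widetilde V$ with values in $\rho^*b^*\alpha^{-1}$. Its pull-back under the dominant rational map $X\dashrightarrow\widetilde V$ is non-zero and regular in codimension one, so it extends to a section of $\Omega_X^i\otimes a^*\alpha^{-1}$. Now apply Hodge symmetry on $X$.

\emph{Step 2. The action is trivial.}
Fix $\alpha$, and choose a non-zero morphism $\xi\colon\sO_X\to a^*\alpha[i]$. The morphism $p_1^*\xi\otimes\id\colon\sE\to p_1^*a^*\alpha\otimes\sE[i]$ is non-zero, as its push-forward to $Y$ is $\Phi(\xi)$. Hence the complex $p_{2*}\mathcal{H}om(\sE,p_1^*a^*\alpha\otimes\sE)$ is non-zero, and has a non-zero derived fiber at some point $y$. By base change and \eqref{action}, the cohomology of this fiber is
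$$\Ext_X^*(\sE_y,\sE_{\alpha\cdot y})\;\simeq\;\Ext_Y^*(\sO_y,\sO_{\alpha\cdot y}).$$
Thus $\alpha\cdot y=y$. If we take $\alpha$ to generate a Zariski dense subgroup of $\widehat A$, then $y$ is fixed by all of $\widehat A$. By the rigidity lemma \cite[\S4]{Mum70}, the action map $\widehat A\times Y\to Y$, which contracts $\widehat A\times\{y\}$, factors through the projection to $Y$. So the action is trivial.

\emph{Step 3. Conclusion.}
Let now $y$ be arbitrary, and let $\nu\colon B\to X$ be the normalization of an irreducible curve in $Z_y$. Some cohomology sheaf $\sF$ of $\nu^*\sE_y$ has rank $r>0$. By \eqref{action} and Step 2 we have $\nu^*a^*\alpha\otimes\sF\simeq\sF$ for all $\alpha$, and taking determinants gives $\nu^*a^*\alpha^{\otimes r}\simeq\sO_B$. As $\widehat A$ is divisible, the homomorphism $\nu^*a^*\colon\widehat A\to\Pic^0(B)$ is zero. So is its dual $\Alb(B)\to A$, which means that $a\circ\nu$ is constant. Since $b$ is finite, $f$ contracts every irreducible curve in $Z_y$. Therefore $f(Z_y)$ is finite, and it is a point because $Z_y$ is connected.
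\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Repeat the proof of Theorem \ref{mainthm}, with a $\chi$-positive variety $V$ in place of $C$ and Proposition \ref{chipositive} in place of Proposition \ref{curves}. Corresponding fibrations have the same base, hence the same $k$ and $q$.
\end{proof}

\end{document}
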